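\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mC}{\mathbb C}
\newcommand{\mE}{\mathbb E}
\newcommand{\mF}{\mathbb F}
\newcommand{\bo}{\omega}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Extending from high rank varieties]
{Extending linear and quadratic functions one equation at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

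\begin{abstract}
Let $k$ be a finite or algebraically closed field, and let $X$ be cut out
in a $k$-vector space $V$ by $L$ forms of degree at most $d$. By a theorem of
Kazhdan and Ziegler, if these forms have high rank, then a function on $X$
which is linear (quadratic) on the linear subspaces of $X$ extends to a linear
(quadratic) function on $V$.

We give a short proof, with a bound on the rank that depends only on $d$ and
$L$. The equations of $X$ are removed one at a time by an explicit formula,
and a further elementary argument handles quadratic functions on
intersections of quadrics. The proof uses no polynomial testing and no
statements that hold only almost everywhere.

In characteristic $p\le d$ we measure the rank by the associated multilinear
forms. A cubic over $\mF_4$ shows that with the ordinary rank the statement
is false there.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
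\tableofcontents

\section{Introduction}

Let $V$ be a finite-dimensional vector space over a field $k$. Polynomials on
$V$ are formal polynomials, and a \emph{form} is a homogeneous polynomial.
A family $\bar P=(P_1,\dots,P_L)$ of polynomials \emph{defines} the set
$X\subset V$ of its common zeros. A linear or affine subspace of $V$ is a
\emph{subspace of $X$} if every $P_i$ restricts to the zero polynomial on it.
Over a small field this is stronger than inclusion of sets, so our theorems
also hold with the set-theoretic convention.

\begin{definition}[Rank]
The \emph{rank} of a form of degree $\ge2$ is the length of its shortest
expression as a sum of products of two forms of positive degree. For a family
$\bar P$ of such forms, $\rk(\bar P)$ is the least rank of a non-trivial
linear combination of members of equal degree.
\end{definition}

\begin{definition}[Polar rank]
Write $\Delta_hP(x)=P(x+h)-P(x)$. The \emph{polar form} of a polynomial $P$
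of degree $D\ge2$ is the multilinear form
$\tilde P(h_1,\dots,h_D)=\Delta_{h_1}\cdots\Delta_{h_D}P$. The
\emph{partition rank} of a multilinear form is the length of its shortest
expression as a sum of products of two multilinear forms in complementary
non-empty sets of arguments. The \emph{polar rank} $\rho(\bar P)$ is the least
partition rank of a non-trivial linear combination of forms $\tilde P_i$ of
equal degree.
\end{definition}

\begin{definition}[Admissible]
Let $X$ be defined by forms. A function $f:X\to k$ is \emph{weakly linear} if
it is linear on each two-dimensional linear subspace of $X$. It is
\emph{weakly quadratic} if it is a polynomial of degree $\le2$ on each
three-dimensional one. We call $X$ \emph{admissible} if weakly linear
functions extend to linear functions on $V$ and weakly quadratic functions
extend to polynomials of degree $\le2$ on $V$.
\end{definition}

For $d\ge2$ and $L\ge1$ we prove the following two theorems.

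\begin{theorem}\label{finite}
There is $r=r(d,L)$ with the following property. Let $k$ be a finite field,
and let $X\subset V$ be defined by a family $\bar P$ of $L$ forms of degrees
between $2$ and $d$.

a) If $\rho(\bar P)>r$, then $X$ is admissible.

b) If $\rk(\bar P)>r$, and either $\ch(k)>d$ or $d=2$, then $X$ is admissible.
\end{theorem}

\begin{theorem}\label{complex}
The same holds for algebraically closed fields, with characteristic $0$
allowed in b). In particular it holds for $k=\mC$.
\end{theorem}

\begin{remark}
These are the main results of Kazhdan and Ziegler
\cite[Theorems 1.4, 1.5, 1.8, 1.10]{KZ1}, with one necessary correction. In
\cite{KZ1} part a) is asserted for $\rk$ in place of $\rho$, with $r$
depending on $k$. Example~\ref{F4} shows that this assertion is false. The
polar rank is equivalent to the nc-rank, which those authors use for small
characteristic in their later paper \cite{KZ4}.

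The statements in \cite{KZ1} concern complete intersections of degree $d$ and
codimension $L$. Such a variety is defined by $L$ forms of degree $\le d$.
Linear forms among them are removed by passing to their common kernel, which
lowers either rank by at most $dL$.
\end{remark}

\begin{example}\label{F4}
Let $k=\mF_4$, $\theta\in k\setminus\mF_2$, $n\geq 1$, and
\[
P=x_1^3+\dots+x_n^3+\theta(y^3+z^3).
\]
The gradient of $P$ vanishes over $\bar k$ only at the origin. Hence $P$ is
absolutely irreducible. Its rank is at least $(n+2)/2$, since the gradient of
$\sum A_iB_i$ vanishes wherever all $A_i,B_i$ do.

Cubes in $k$ lie in $\mF_2$, so $y^3=z^3$ on $X$. This equation defines three
of the five lines through $0$ in the $(y,z)$-plane, and every linear subspace
inside the set $X$ projects into one of them. Put $f=y$ where $y=z$, and $f=0$
elsewhere on $X$. Then $f$ is weakly linear. On the plane $x=0$ it vanishes on
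two of the lines and not on the third, so it has no linear extension. Nor has
it an extension of degree $2$: the functions $1,t,t^2$ are independent on $k$,
so the linear part would already extend $f$. (The function on three lines is
taken from \cite{KZ3}.)
\end{example}

\begin{remark}[Earlier proofs]
The argument of \cite{KZ1} establishes the relevant identity on almost all
cubes in $X$, corrects the function by a testing theorem, and then builds the
extension in several stages. A related extension theorem for Gowers uniform
sets is proved in \cite{KZ2}, also by testing. The papers \cite{KZ3,KZ4} treat
functions of any degree $a$ when $|k|>ad$. They combine a universality theorem,
the analysis of a model variety under a torus action, a theorem on enlarging
almost every subspace of $X$, and the testing theorem of \cite{KZ2}.

Here testing and all almost-everywhere arguments are replaced by the exact
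identity \eqref{move}, and the size of $k$ plays no role. The proof covers
every $a$ smaller than the degrees of all the equations, as well as $a=2$. We
do not treat the remaining cases of \cite{KZ4}.
\end{remark}

\begin{remark}[Borrowed ideas]
Defining an extension by an alternating sum over a cube is standard; see
\cite{AKKLR,KZ1,KZ2}. Gowers and Mili\'cevi\'c \cite{GM} extend multilinear
maps by removing equations one at a time. Our plan for quadrics, which starts
from a model variety and climbs a flag, is that of \cite{KZ3,KZ4}. The sources
of Proposition~\ref{orth} are given in Remark~\ref{orth-credit}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and key ingredients}\label{ingredients}

In Sections \ref{ingredients}--\ref{quadratic} the field is $k=\mF_q$. We fix
a non-trivial additive character $\chi$ of $k$ and write $\mE$ for averages.
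A \emph{$(d,L)$-family} consists of at most $L$ polynomials, not necessarily
homogeneous, of degrees between $2$ and $d$. Passing to a subfamily does not
lower $\rho$. Linear substitutions in the arguments of a multilinear form do
not raise its partition rank.

We quote two results. They are versions of the two outside ingredients of
\cite{KZ1}.

\begin{theorem}[Warning \cite{W}]\label{warning}
If $N$ polynomials of degree $\le d$ have a common zero in $k^n$, then they
have at least $q^{n-dN}$ common zeros there.
\end{theorem}

\begin{theorem}[Bias and rank {\cite[Theorem 3]{Mi}}]\label{bias}
For all $d,s$ there is $R(d,s)$, independent of $k$, such that every
$D$-linear form $T$ with $2\le D\le d$ and partition rank $>R(d,s)$ satisfies
$\mE\,\chi(T)<q^{-s}$.
\end{theorem}

Theorem~\ref{bias} goes back to \cite{GT,KL,BL}. We use it once, together
with Weyl's inequality
\begin{equation}\label{weyl}
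|\mE_x\,\chi(F(x))|^{2^D}\le
\mE_{h_1,\dots,h_D}\,\chi(\Delta_{h_1}\cdots\Delta_{h_D}F),
\qquad \deg F\le D,
\end{equation}
which is the Cauchy--Schwarz inequality applied $D$ times.

\subsection*{Orthogonal subspaces}

\begin{proposition}\label{orth}
There is $r_0=r_0(d,L,m)$ with the following property. Let $\bar P$ be a
$(d,L)$-family on $V$ with $\rho(\bar P)>r_0$, and let $D=\max_i\deg P_i$. Let
$U\subset V$ be any linear subspace of dimension $\le m$. Let $S_i$ be forms
of degree $D$ on $k^n$, $n\le m$, possibly zero, with $S_i=0$ whenever
$\deg P_i<D$. Then there is a linear map $\psi:k^n\to V$ such that
\begin{equation}\label{orth-eq}
P_i(u+\psi(w))=P_i(u)+S_i(w)\qquad\text{for all }i,
\end{equation}
as polynomials on $U\times k^n$.
\end{proposition}

\begin{proof}
Choose coordinates on $U$ and compare the coefficients of $u^\alpha w^\beta$
in \eqref{orth-eq}, for $|\beta|\ge1$ and $|\alpha|+|\beta|\le\deg P_i$. All
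other coefficients agree automatically. We get
$N\le N_0:=L\binom{2m+d}{d}$ equations $F_j(\psi)=c_j$, where $F_j$ is a form
of degree $|\beta|$ on $\Hom(k^n,V)$. Call an equation \emph{leading} if
$|\beta|=D$. The leading equations are indexed by the pairs $(i,\beta)$ with
$\deg P_i=|\beta|=D$; let $M$ be their number. In the other equations $c_j=0$.

The proportion of maps $\psi$ that solve the system is
\[
q^{-N}\sum_{\lambda\in k^N}\mE_\psi\,
\chi\Big(\sum_j\lambda_j(F_j(\psi)-c_j)\Big).
\]
The $\lambda$ that vanish at all leading indices contribute $q^{-M}$ times the
proportion of solutions of the non-leading equations. These have the solution
$\psi=0$, so by Theorem~\ref{warning} the contribution is at least
$q^{-M-d(N-M)}\ge q^{-dN_0}$.

For any other $\lambda$, the $D$-fold difference of $\sum_j\lambda_jF_j$ is
\[
T(\psi_1,\dots,\psi_D)=\sum_{i,\beta}\lambda_{i,\beta}\,
[w^\beta]\,\tilde P_i(\psi_1(w),\dots,\psi_D(w)),
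\]
where the sum is over the leading indices and $[w^\beta]$ extracts a
coefficient. Fix a monomial $w^\beta=w_{j_1}\cdots w_{j_D}$ for which some
$\lambda_{i,\beta}\ne0$. The substitution $\psi_l(w)=w_{j_l}h_l$, $h_l\in V$,
turns $T$ into $\sum_i\lambda_{i,\beta}\tilde P_i(h_1,\dots,h_D)$. So $T$ has
partition rank $>r_0$.

Take $r_0=R(d,2^ddN_0)$. By \eqref{weyl}, the average over $\psi$ has absolute
value $<q^{-dN_0}$ for each such $\lambda$. Hence the proportion of solutions
is positive.
\end{proof}

\begin{remark}\label{orth-credit}
For $U=0$ and forms of equal degree this is the universality theorem of
\cite{KZ3,KZ4}, which is proved there by a similar exponential sum.
Orthogonal subspaces go back to Brauer \cite{Br}. Bik, Draisma and Snowden
\cite{BDS} construct, over infinite Brauer fields, subspaces orthogonal to a
given one on which a form of high rank has a prescribed shape. What matters
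below is that $U$ is arbitrary rather than generic.
\end{remark}

\subsection*{Weak degree}

A function $f:X\to k$ has \emph{weak degree $\le a$} if it is a polynomial of
degree $\le a$ on every affine subspace of $X$. For $\bo\in\{0,1\}^{a+1}$ put
$|\bo|=\sum_j\bo_j$. If $c:k^{a+1}\to V$ is an affine map with $c(\bo)\in X$
for all $\bo\ne0$, we write
\[
f[c]=\sum_{\bo\in\{0,1\}^{a+1}\setminus\{0\}}(-1)^{|\bo|+1}f(c(\bo)).
\]
A monomial of degree $\le a$ in $a+1$ variables omits one of them. Therefore,
if $f$ is a polynomial of degree $\le a$ on the image of $c$, then
\begin{equation}\label{cube}
f(c(0))=f[c].
\end{equation}

\begin{lemma}\label{local}
Let $a\ge1$. A function $f$ on a vector space $W$ is a polynomial of degree
$\le a$ if this is so on every linear subspace of dimension $\le a+1$.
\end{lemma}

\begin{proof}
Use induction on $\dim W$. If $\dim W>a+1$, write
$W=W_0\oplus\dots\oplus W_a$ with non-zero summands and projections $\pi_j$.
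Apply \eqref{cube} to $c(t)=\sum_jt_j\pi_jx$. This expresses $f(x)$ as a signed
sum of the functions $f(\sum_j\bo_j\pi_jx)$ with $\bo\ne(1,\dots,1)$. By
induction each of them is a polynomial of degree $\le a$ in $x$.
\end{proof}

\begin{lemma}\label{weak}
Let $X$ be defined by a non-empty $(d,L)$-family of forms whose polar rank is
large enough in terms of $d,L$. Then weakly linear functions on $X$ have weak
degree $\le1$, and weakly quadratic functions have weak degree $\le2$.
\end{lemma}

\begin{proof}
Let $U$ be a linear subspace of $X$ of dimension $\le2$. The vectors $v$ in a
complement of $U$ for which $U+kv$ is a subspace of $X$ are the common zeros
of $O_{d,L}(1)$ forms of degrees between $1$ and $d$. Since
$\dim V\ge\rho(\bar P)$, Theorem~\ref{warning} gives such a $v\neq0$. So the
hypothesis on $f$ holds also on the linear subspaces of $X$ of smaller
dimension, and by Lemma~\ref{local} on all of them. Finally, by homogeneity,
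an affine subspace of $X$ spans a linear subspace of $X$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extending weakly linear functions over finite fields}\label{linear}

The plan is to remove an equation $P_L$ of maximal degree. Given a subspace
$U$ of bounded dimension, we deform the inclusion $U\to V$ in a family of
affine maps $\phi_t$ that preserves the other polynomials and rescales $P_L$.
The scaling factor vanishes at every vertex of the unit cube except $t=0$.
Formula \eqref{cube} then extends $f$ on all of $U$ at once, and the same
formula shows that these local extensions agree.

Put $r_1=r_1(d,L):=r_0(d,L,2d(d+1))$.

\begin{proposition}[Removing an equation]\label{remove}
Let $X$ be defined by a $(d,L)$-family $P_1,\dots,P_L$ of polar rank $>r_1$,
and let $X'$ be defined by $P_1,\dots,P_{L-1}$. Suppose that $P_L$ has the
maximal degree $D$ and that $1\le a<D$. Then every function $f$ of weak degree
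$\le a$ on $X$ extends to a function of weak degree $\le a$ on $X'$.
\end{proposition}

\begin{proof}
Expand $1-\prod_{j=0}^a(1-t_j)$. Its monomials have degrees between $1$ and
$a+1\le D$. Multiply each of them by a power of one of its own variables so
that its degree becomes $D$. We obtain a form $h$ of degree $D$ with
\[
h(\bo)=1\qquad\text{for all }\bo\in\{0,1\}^{a+1}\setminus\{0\}.
\]
For example, $h=t_0^D+t_1^D-t_0^{D-1}t_1$ when $a=1$.

\medskip\noindent
\emph{Local extensions.} Let $U\subset V$ be a linear subspace of dimension
$n\le2a+3$, with coordinates $u_1,\dots,u_n$, and put $u_0=1$. Write
$t\otimes u$ for the vector of all products $t_ju_l$ with $0\le j\le a$ and
$0\le l\le n$. It has at most $2d(d+1)$ entries. Each monomial of $h(t)P_L(u)$
is a product of $D$ of these entries. So there is a form $S_L$ of degree $D$
with
\[
S_L(t\otimes u)=-h(t)P_L(u).
\]
Apply Proposition~\ref{orth} with this $S_L$ and with $S_i=0$ for $i<L$, and
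set $\phi_t(u)=u+\psi(t\otimes u)$. This is affine in $t$ and in $u$
separately, $\phi_0(u)=u$, and we have the polynomial identities
\begin{equation}\label{move}
P_i(\phi_t(u))=P_i(u)\quad(i<L),\qquad
P_L(\phi_t(u))=(1-h(t))\,P_L(u).
\end{equation}
Thus for $\bo\neq 0$ the map $\phi_\bo$ sends affine subspaces of $X'\cap U$
to affine subspaces of $X$. Hence the function
\[
g_U(u)=\sum_{\bo\ne0}(-1)^{|\bo|+1}f(\phi_\bo(u))
\]
is defined on $X'\cap U$ and has weak degree $\le a$. If $u\in X\cap U$, then
by \eqref{move} the image of $t\mapsto\phi_t(u)$ is an affine subspace of $X$.
So $g_U(u)=f(u)$ by \eqref{cube}.

\medskip\noindent
\emph{Gluing.} A \emph{cube at $v\in X'$} is an affine map $c$ from $k^{a+1}$
onto an affine subspace of $X'$ such that $c(0)=v$ and $c(\bo)\in X$ for all
$\bo\ne0$. For any $U$ as above that contains $v$, the map $c(t)=\phi_t(v)$ is
a cube at $v$, and $f[c]=g_U(v)$ by definition.

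Any two cubes $c,c'$ at $v$ take values in a common linear subspace $U$ of
dimension $\le2a+3$. Since $g_U$ has weak degree $\le a$ and equals $f$ on
$X\cap U$, formula \eqref{cube} gives
\[
f[c]=g_U[c]=g_U(v)=g_U[c']=f[c'].
\]
So $g(v):=f[c]$ is a well defined function on $X'$, and $g=g_U$ on $X'\cap U$
for every $U$ of dimension $\le 2a+3$. In particular $g$ extends $f$, and $g$
is a polynomial of degree $\le a$ on every affine subspace of $X'$ of
dimension $\le a+1$. By Lemma~\ref{local} it has weak degree $\le a$.
\end{proof}

The same $r_1$ serves for shorter families. Removing all the equations in
decreasing order of degree, we obtain:

\begin{corollary}\label{low}
Let $X$ be defined by a $(d,L)$-family of polar rank $>r_1$ whose members all
have degree $>a\geq 1$. Then every function of weak degree $\le a$ on $X$
extends to a polynomial of degree $\le a$ on $V$.
\end{corollary}

For $a=1$ the condition on the degrees is automatic. Note that the equations
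need not be homogeneous; we use this in Lemma~\ref{step}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extending weakly quadratic functions over finite fields}
\label{quadratic}

For $a=2$, Proposition~\ref{remove} removes all equations of degree $\ge3$ and
leaves an intersection of quadrics. We treat one such intersection directly
and find it as a linear section of $X$. We then enlarge the section one
dimension at a time, using the linear case.

Call $f:X\to k$ a \emph{weak quadratic form} if it is given by a quadratic
form on every linear subspace of $X$.

\subsection*{A model variety}

Partition $\{1,\dots,n\}$ into blocks $I_1,\dots,I_L$. Let
$Y\subset k^n\times k^n$ be defined by the forms
\[
S_i(x,y)=\sum_{j\in I_i}x_jy_j,\qquad 1\le i\le L.
\]

\begin{lemma}\label{model}
Every weak quadratic form $f$ on $Y$ extends to a quadratic form.
\end{lemma}

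\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis, $\one=\sum_je_j$, and
$x^\perp=\{y:(x,y)\in Y\}$. We subtract three quadratic forms from $f$ in turn.

First subtract $f(x,0)+f(0,y)$. On the subspace $kx\times x^\perp$ of $Y$ the
function $f$ is now a quadratic form vanishing on both factors. So
$f(x,\cdot)$ is linear on $x^\perp$. Likewise $f(\cdot,y)$ is linear on
$y^\perp$.

Next subtract $\sum_{j\ne l}f(e_j,e_l)x_jy_l$. By linearity in each argument,
$f(x,y)$ now vanishes whenever $x$ and $y$ have disjoint supports.

Finally subtract $\sum_jc_jx_jy_j$, where $\sum_jc_jy_j$ extends the linear
function $f(\one,\cdot)$. This preserves the previous properties and makes
$f(\one,\cdot)=0$.

We claim that now $f=0$. For $j\ne l$ in the same block put
\[
\gamma(s,t)=f(se_j+te_l,\ te_j-se_l).
\]
The argument runs over a plane of $Y$, so $\gamma$ is a quadratic form in
$s,t$. For every $x\in k^n$, linearity in the first argument and vanishing on
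disjoint supports give
\[
f(x,\ x_le_j-x_je_l)=\gamma(x_j,x_l).
\]
Taking $x=e_j$, $e_l$ and $\one$, we get
$\gamma(1,0)=\gamma(0,1)=\gamma(1,1)=0$. Hence $\gamma=0$. So $f(x,\cdot)$
vanishes on all the vectors $x_le_j-x_je_l$ with $j,l$ in one block. It also
vanishes on the $e_j$ with $x_j=0$. Together these vectors span $x^\perp$.
\end{proof}

\subsection*{Enlarging a section}

\begin{lemma}\label{step}
Let $X\subset V$ be defined by at most $L$ quadratic forms $Q_i$. Let
$W\subset W'\subset V$ be linear subspaces with $\dim W'/W=1$, and suppose that
the $Q_i|_W$ have polar rank $>r_1$. If a weak quadratic form $f$ on $X$ agrees
with a quadratic form on $X\cap W$, then it agrees with a quadratic form on
$X\cap W'$.
\end{lemma}

\begin{proof}
After subtracting a quadratic form we have $f=0$ on $X\cap W$. Let $\ell$ be a
linear form on $W'$ with kernel $W$, and let $A=\ell^{-1}(1)$.

Let $x_0+M$ be an affine subspace of $X\cap A$, with $M\subset W$ linear. On
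the subspace $kx_0+M$ of $X$ the function $f$ is a quadratic form vanishing on
$M$. So it is affine on $x_0+M$. Thus $f$ has weak degree $\le1$ on $X\cap A$.

Identify $A$ with $W$ by a translation. The polynomials $Q_i|_A$ then have the
same polar forms as the $Q_i|_W$. By Corollary~\ref{low}, $f$ agrees on
$X\cap A$ with an affine function, which is the restriction to $A$ of a linear
form $\mu$ on $W'$. For $x\in X\cap W'$ with $\ell(x)\ne0$ we get
\[
f(x)=\ell(x)^2f\big(x/\ell(x)\big)=\ell(x)\mu(x).
\]
Both $f$ and $\ell\mu$ vanish on $X\cap W$, so $f=\ell\mu$ on $X\cap W'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
a) Put $b=r_1+1$. Take $r\ge\max(r_1,\,r_0(2,L,2bL))$, large enough for
Lemma~\ref{weak}. A weakly linear function has weak degree $\le1$ and vanishes
at $0$, so it has a linear extension by Corollary~\ref{low}.

Let $f$ be weakly quadratic, hence of weak degree $\le2$. By
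Proposition~\ref{remove} we may discard the equations of degree $\ge3$. If none
remain we are done. Otherwise, decreasing $L$, we may assume that $X$ is
defined by quadratic forms $Q_1,\dots,Q_L$, and also that $f(0)=0$.

If $k=\mF_2$, then $f$ is a weak quadratic form, because $t=t^2$ on $k$.
Otherwise write $f(tx)=tf_1(x)+t^2f_2(x)$ for $x\in X$, $t\in k$. This
determines $f_1$ and $f_2$, and on each linear subspace of $X$ they are the
linear and quadratic parts of $f$. The function $f_1$ extends by
Corollary~\ref{low}. So in either case we may assume that $f$ is a weak
quadratic form.

Take the model $Y$ with $L$ blocks of size $b$, so that $n=bL$.
Proposition~\ref{orth} with $U=0$ gives a linear map $\psi:k^n\times k^n\to V$
with $Q_i\circ\psi=S_i$. It is injective, since the polar form of $\sum_iS_i$
is non-degenerate. Let $W_0$ be its image. By Lemma~\ref{model}, $f$ agrees
with a quadratic form on $X\cap W_0$. For bilinear forms partition rank is
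matrix rank, so the $Q_i$ have polar rank $\ge2b>r_1$ on every subspace
containing $W_0$. Now apply Lemma~\ref{step} along a flag from $W_0$ to $V$.

\smallskip
b) If $P$ is a form of degree $D$ and $D!\ne0$ in $k$, then
$P(x)=\tilde P(x,\dots,x)/D!$. Hence $\rk(\bar P)\le\rho(\bar P)$ when
$d!\neq0$ in $k$.

In characteristic $2$, a quadratic form $Q$ restricts to the square of a linear
form on the radical of $\tilde Q$, as $k$ is perfect. So $Q$ vanishes on a
subspace whose codimension exceeds the rank of $\tilde Q$ by at most one. Hence
$\rk(\bar P)\le\rho(\bar P)+1$ when $d=2$. In both cases b) follows from a)
after increasing $r$ by one.
\end{proof}

\begin{remark}
In \cite{Mi} the bound $R(d,s)$ is polynomial in $s$. So for fixed $d$ our $r$
is polynomial in $L$. For weakly linear functions it is linear in $L$ whenever
$R(d,s)$ is linear in $s$. This is elementary for $d=2$, and is the main result
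of the preprint \cite{CY} in general. For weakly quadratic functions on
intersections of quadrics we do not obtain the linear dependence on $L$
indicated in \cite[Remark 1.9]{KZ1}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extending functions over algebraically closed fields}

\begin{proof}[Proof of Theorem \ref{complex}]
Apart from perfectness, we used the finiteness of $k$ only in Lemma~\ref{weak}
and Proposition~\ref{orth}. Lemma~\ref{weak} needs a non-trivial common zero
of a bounded number of forms in many variables. Over an algebraically closed
field such a zero exists as soon as there are more variables than forms. So
only Proposition~\ref{orth} has to be transferred, and it does not involve the
function $f$.

Over $\bar\mF_p$, the data $\bar P,U,S_i$ are defined over a finite subfield,
and the polar rank over that subfield is at least the polar rank over
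$\bar\mF_p$. So Proposition~\ref{orth} holds over $\bar\mF_p$, with the same
$r_0$ for all $p$.

Now fix $\dim V$, $\dim U$, $n$, and the number and degrees of the $P_i$. The
proposition becomes a first-order sentence in the language of rings. Indeed,
the condition $\rho(\bar P)\le r_0$ and the existence of $\psi$ are both
expressed by the solvability of finitely many polynomial systems in the
coefficients. By the Lefschetz principle \cite[Section 2.2]{Ma}, a sentence
that holds in $\bar\mF_p$ for all $p$ holds in every algebraically closed field.
\end{proof}

\end{document}
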